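\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{bigcor}[bigthm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}
\newtheorem{setup}[thm]{Setup}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\om}{\omega}
\newcommand{\oh}{\widehat\omega}
\newcommand{\X}{\widehat X}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\sF}{\mathscr F}
\newcommand{\sL}{\mathscr L}
\newcommand{\sO}{\mathscr O}
\newcommand{\sT}{\mathscr T}
\newcommand{\Lie}{\mathcal L}
\newcommand{\reg}{\mathrm{reg}}

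\title{A decomposition theorem for singular K\"ahler-Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the tangent sheaf of a $\mathbb Q$-Fano variety carrying a K\"ahler-Ricci soliton is polystable for a slope weighted by the soliton vector field, and so are all its reflexive tensor powers. We deduce that a finite quasi-\'etale cover of the variety is an isometric product of solitons with stable tangent sheaf, and that every factor which is not Einstein has full unitary holonomy. This applies to the canonical degeneration of an arbitrary $\mathbb Q$-Fano variety, and in particular to the limit of the K\"ahler-Ricci flow on any Fano manifold.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A K\"ahler-Ricci soliton on a Fano manifold $X$ consists of a K\"ahler metric $\om$ and a holomorphic vector field $Z$ such that
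\begin{equation}\label{soliton}
\Ric\om=\om+\Lie_Z\om .
\end{equation}
If $Z=0$, the metric is Hermite-Einstein on $T_X$, which is therefore polystable with respect to $c_1(X)$. This fails for $Z\neq0$, already on the blow-up of the plane at one point. Equation \eqref{soliton} is nevertheless a \emph{weighted} Hermite-Einstein equation. On compact K\"ahler manifolds, such equations and the corresponding slope were studied by Hallam and Lahdili \cite{HaLa}.

Singular solitons occur much more widely than K\"ahler-Einstein metrics. The normalized K\"ahler-Ricci flow on any Fano manifold converges to a soliton on a $\mathbb Q$-Fano variety \cite{Bam,CW,CSW}. More generally, every $\mathbb Q$-Fano variety degenerates canonically, in two steps, to one that carries a soliton \cite{HL1,HL2,BLXZ}. On the regular locus of such a variety the metric is incomplete, so that neither the Chern-Weil formula nor de Rham's theorem applies directly.

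For $Z=0$, Druel, Guenancia and P\u aun \cite{DGP}, building on \cite{Eno,Gue}, proved that the tangent sheaf is polystable and that a quasi-\'etale cover of the variety is a product. Polystability has since been extended to K-semistable varieties \cite{Poly}, and H\"oring has studied splittings of the tangent sheaf of arbitrary Fano varieties \cite{Hor}. The purpose of this paper is to treat the case $Z\ne0$. Below, \emph{$Z$-stability} refers to the weighted slope $\mu_Z$ of Definition~\ref{slope}. It is a cohomological notion, tested on torus-invariant subsheaves, and $\mu_0$ is a multiple of the anticanonical slope.

\begin{bigthm}\label{A}
Let $(\om,Z)$ be a K\"ahler-Ricci soliton on a $\mathbb Q$-Fano variety $X$. There is a finite quasi-\'etale cover $f\colon Y\to X$ such that
\[
(Y,f^*\om,f^*Z)\simeq\prod_{i\in I}(Y_i,\om_i,Z_i),
\]
where $(\om_i,Z_i)$ is a K\"ahler-Ricci soliton on a $\mathbb Q$-Fano variety $Y_i$ with simply connected regular locus and $Z_i$-stable tangent sheaf. For each $i$, either $\om_i$ has holonomy $\mathrm U(\dim Y_i)$, or $Z_i=0$ and $\om_i$ is locally symmetric.
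\end{bigthm}

\subsection*{Strategy of proof of Theorem~\ref{A}}

There are two steps.

\medskip
$\bullet$ By Braun's theorem \cite{Bra}, we may assume that the regular locus is simply connected. The holonomy representation then decomposes the tangent sheaf into foliations. The weighted slope is not a degree on curves, so it does not show that their leaves are algebraic. For this we use a second metric, with positive Ricci curvature, cf. Proposition~\ref{ample}. The splitting theorem of \cite{DGP} then provides the product.

\medskip
$\bullet$ It remains to show that irreducibility of the holonomy implies stability. This follows from our second result.

\begin{bigthm}\label{B}
Let $(\om,Z)$ be a K\"ahler-Ricci soliton on a $\mathbb Q$-Fano variety $X$. For $p,q\ge0$, the sheaf
\[
\sT^{p,q}:=\big(T_X^{\otimes p}\otimes(\Omega^1_X)^{\otimes q}\big)^{**}
\]
is $Z$-polystable of slope $p-q$. A nonzero invariant saturated subsheaf has slope $p-q$ if and only if it is a parallel subbundle over $X_\reg$.
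\end{bigthm}

\subsection*{Strategy of proof of Theorem~\ref{B}}

In \cite{Gue,DGP}, slopes are computed with smooth approximations of the metric, and several error terms have to be controlled. We compute with the singular metric itself. Approximations are used only to show that it has at most polynomial growth near the singularities, cf. Proposition~\ref{growth}. This growth can be absorbed in a twist by an exceptional divisor, which has weighted degree zero. The Chern-Weil inequality then becomes a Liouville-type statement about a function that is bounded above, cf. Lemma~\ref{liouville}.

\subsection*{Some remarks about Theorems~\ref{A} \& \ref{B}}

\ \medskip

$\bullet$ Together with the results of \cite{Bam,CW,CSW,HL1,HL2,BLXZ} recalled above, the theorems give a statement that needs no stability assumption.

\begin{bigcor}
Let $X$ be any $\mathbb Q$-Fano variety and let $(X_\infty,Z)$ be its canonical soliton degeneration. For smooth $X$, this is the limit of the normalized K\"ahler-Ricci flow. Then $T_{X_\infty}$ is $Z$-polystable, and a finite quasi-\'etale cover of $X_\infty$ decomposes as in Theorem~\ref{A}.
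\end{bigcor}

$\bullet$ The weight is necessary. Kanemitsu found horospherical Fano manifolds of Picard number one whose tangent bundle is not semistable \cite{Kan}. They carry solitons by \cite{Del}, so their tangent bundles are $Z$-stable.

\medskip
$\bullet$ The scope of these results is limited. They extend \cite[Theorem~A]{DGP} from K\"ahler-Einstein metrics to solitons and shorten its analytic part. They still rely on the splitting theorem of that paper, and they do not settle any of the main conjectures of the subject. No analogue of \cite[Theorem~B]{DGP}, on the canonical extension, is claimed.

\section{The weighted slope}

\subsection{Set-up}\label{setup}

\subsubsection{Notation}
A \emph{$\mathbb Q$-Fano variety} is a complex projective variety $X$ with klt singularities such that $-K_X$ is ample. We set $n=\dim X$.

We fix an algebraic torus $\mathbb T$ acting on $X$, with maximal compact subgroup $S$, and a holomorphic vector field $Z\in\operatorname{Lie}\mathbb T$ whose imaginary part lies in $\operatorname{Lie}S$. The word \emph{invariant} refers to $\mathbb T$ for algebraic objects, and to $S$ for functions, forms and metrics. If $u$ is real and invariant, then $Zu$ is real.

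Let $\pi\colon\X\to X$ be an equivariant log resolution obtained by blowing up centres that lie over $X_{\rm sing}$. Let $E=\sum E_k$ be its exceptional divisor, and write
\[
K_{\X}=\pi^*K_X+\sum a_kE_k,\qquad a_k>-1 .
\]
We identify $X^\circ:=\X\setminus E$ with $X_\reg$. The bundle $\sO(E_k)$ is linearized so that its canonical section $s_k$ is invariant.

Let $\sL$ be a linearized $\mathbb Q$-line bundle on $\X$, with a smooth invariant metric $h$, Chern connection $\nabla$ and curvature form $\eta=i\Theta_h$. The operator $\Lie_Z-\nabla_Z$ is multiplication by a smooth real function $m$, the \emph{Hamiltonian} of $h$, and
\begin{equation}\label{ham}
\iota_Z\eta=i\bar\partial m .
\end{equation}
Replacing $h$ by $he^{-u}$ replaces $(\eta,m)$ by $(\eta+\ddb u,\,m+Zu)$.

Choose an invariant metric $h_0$ on $-K_X$ whose curvature is a K\"ahler form $\om_X$. Set $\om_0=\pi^*\om_X$, and let $\theta_0$ be the Hamiltonian of $\pi^*h_0$. We can choose invariant metrics on the $\sO(E_k)$, with $|s_k|\le1$, and rational numbers $\ep_k>0$ such that
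\[
\oh:=\om_0+\ddb\rho,\qquad \rho:=\sum\ep_k\log|s_k|^2,
\]
extends from $X^\circ$ to a K\"ahler form on $\X$. Its Hamiltonian $\widehat\theta=\theta_0+Z\rho$ is smooth on $\X$. In particular, $Z\rho$ is bounded.

We will also use the following standard fact. If $u$ is invariant and quasi-psh, and $C\ge0$, then
\begin{equation}\label{moment}
\ddb u\ge-C\oh\quad\Longrightarrow\quad |Zu|\le C',
\end{equation}
where $C'$ depends only on $C$. Indeed, for smooth $u$ the function $(C+1)\widehat\theta+Zu$ is the Hamiltonian of a K\"ahler form, so its extrema are attained at zeros of $Z$. The general case follows from Demailly's regularization theorem, after averaging over $S$.

\subsubsection{The metrics}

\begin{dfn}
A \emph{K\"ahler-Ricci soliton} on $(X,Z)$ is an invariant positive current $\om=\om_X+\ddb\vp$, with $\vp$ bounded, which is a K\"ahler metric on $X_\reg$ and satisfies \eqref{soliton} there.
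\end{dfn}

\begin{rem}\label{cover}
By the regularity theorem of Berman and Witt Nystr\"om \cite{BWN}, a bounded invariant weak solution of the corresponding Monge-Amp\`ere equation, \eqref{MA} below with $\lambda=1$, is automatically a K\"ahler metric on $X_\reg$. Let $f\colon Y\to X$ be a finite quasi-\'etale cover. A finite cover of $\mathbb T$ acts on $Y$, and $K_Y=f^*K_X$. Hence the pull-back of a soliton is a soliton.
\end{rem}

\begin{setup}\label{two}
From now on, $\om=\om_0+\ddb\vp$ is one of the following two currents.
\begin{itemize}
\item[(S)] A K\"ahler-Ricci soliton. In this case we set $\lambda=1$.
\item[(Y)] The current with bounded potential, K\"ahler on $X_\reg$, such that $\Ric\om=\om_X$. It exists on every $\mathbb Q$-Fano variety by \cite{EGZ}. In this case we take $\mathbb T$ trivial, $Z=0$ and $\lambda=0$.
\end{itemize}
\end{setup}

The function $\theta:=\theta_0+Z\vp$ is bounded by \eqref{moment}. On $X^\circ$ we have $\iota_Z\om=i\bar\partial\theta$ and $\Lie_Z\om=\ddb\theta$. Pluriharmonic functions on $X_\reg$ are constant, so the metric induced by $\om$ on $-K_{X_\reg}$ is a constant multiple of $h_0e^{-\lambda\vp-\theta}$. In other words,
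\begin{equation}\label{MA}
e^{\theta}\om^n=e^{g-\lambda\vp}\prod_k|s_k|^{2a_k}\,\oh^n
\end{equation}
for some smooth invariant function $g$ on $\X$. We set
\[
d\nu:=e^\theta\om^n,\qquad \Delta_Zu:=\tr_\om(\ddb u)+Zu .
\]
If $u$ is real and invariant, and $\chi$ is real with compact support in $X^\circ$, then
\begin{equation}\label{ibp}
\int\chi\,\Delta_Zu\,d\nu=-\operatorname{Re}\int\langle\partial u,\partial\chi\rangle_\om\,d\nu .
\end{equation}

\subsection{Integration by parts}

The next two lemmas are weighted forms of classical arguments on parabolic manifolds.

\begin{lem}\label{cutoff}
Let $W\subsetneq\X$ be a closed algebraic subset containing $E$. There are smooth functions $0\le\chi_j\le1$, with compact support in $\X\setminus W$ and converging pointwise to $1$ on that set, such that
\[
\int i\partial\chi_j\wedge\bar\partial\chi_j\wedge\oh^a\wedge\om^{n-1-a}\longrightarrow0\qquad(0\le a\le n-1).
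\]
\end{lem}

\begin{proof}
Choose $\sigma\le0$, smooth outside $W$ and tending to $-\infty$ along $W$, with $\ddb\sigma\ge-C\oh$. Let $\gamma$ be a smooth, convex, nondecreasing function with $\gamma(x)=-1$ for $x\le-3/2$ and $\gamma(x)=x$ for $x\ge-1/2$. The function $\sigma_j=j\gamma(\sigma/j)$ is smooth on $\X$, takes values in $[-j,0]$, and satisfies $\ddb\sigma_j\ge-C\oh$.

The Bedford-Taylor product $\Gamma=\oh^a\wedge\om^{n-1-a}$ is a closed positive current on $\X$. Therefore
\[
\int i\partial\sigma_j\wedge\bar\partial\sigma_j\wedge\Gamma\le\int(-\sigma_j)(C\oh+\ddb\sigma_j)\wedge\Gamma\le Cj\int\oh\wedge\Gamma .
\]
It suffices to take $\chi_j=1+\sigma_j/j$.
\end{proof}

\begin{lem}\label{liouville}
Let $W$ be as above and invariant. Let $u$ be a real invariant function on $\X\setminus W$, bounded above and locally in $W^{2,p}$ for all $p<\infty$. Assume that $\Delta_Zu\ge f+b$, where $f\in L^1(d\nu)$ and $b\ge0$. Then
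\[
\int f\,d\nu+\int b\,d\nu\le0 .
\]
In particular, if $\Delta_Zu\ge0$, then $u$ is constant.
\end{lem}

\begin{proof}
We may assume that $u\le0$. For $\ep>0$, formula \eqref{ibp} gives
\begin{align*}
\int\chi_j^2e^{\ep u}(f+b)\,d\nu
&\le-\int e^{\ep u}\big(\ep\chi_j^2|\partial u|^2+2\chi_j\operatorname{Re}\langle\partial u,\partial\chi_j\rangle\big)d\nu\\
&\le\frac1\ep\int|\partial\chi_j|^2d\nu .
\end{align*}
The last integral tends to zero by Lemma~\ref{cutoff}, since $\theta$ is bounded. Let $j\to\infty$ and then $\ep\to0$, using dominated convergence for $f$ and Fatou's lemma for $b$. This proves the inequality. For the last assertion, apply it to $e^u$, which satisfies $\Delta_Ze^u\ge e^u|\partial u|^2$.
\end{proof}

\subsection{The degree of an equivariant sheaf}

Set $V=\int_{\X}e^{\theta_0}\om_0^n$. For $(\sL,h,\eta,m)$ as in \S~\ref{setup}, define
\begin{equation}\label{deg}
\deg_Z\sL:=\frac1V\int_{\X}\big(n\,\eta\wedge\om_0^{n-1}+m\,\om_0^n\big)e^{\theta_0}.
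\end{equation}

The operator $D=\bar\partial+i\iota_Z$ is a derivation. By \eqref{ham}, we have $D(\eta+m)=0$. Moreover,
\begin{equation}\label{exact}
\ddb u+Zu=D(-i\partial u).
\end{equation}
The integrand of \eqref{deg} is $n!$ times the top degree part of $(\eta+m)e^{\om_0+\theta_0}$, and the top degree part of a $D$-exact form is $\bar\partial$-exact. By Stokes' theorem, $\deg_Z\sL$ depends neither on $h$ nor on $h_0$. For the same reason, the Poincar\'e-Lelong formula gives
\begin{equation}\label{exc}
\deg_Z\sO(E_k)=\frac{2\pi n}V\int_{E_k}e^{\theta_0}\om_0^{n-1}=0,
\end{equation}
because $E_k$ is exceptional.

Let $\sF$ be an equivariant torsion-free sheaf on $X$. The line bundle $\det\sF|_{X_\reg}$ has a rational section which is an eigenvector of $\mathbb T$. Taking the closure of its divisor, we see that it extends to a linearized line bundle $\sL$ on $\X$. Two extensions differ by an exceptional divisor. By \eqref{exc}, the following definition makes sense.

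\begin{dfn}\label{slope}
We set $\deg_Z\sF=\deg_Z\sL$ and $\mu_Z(\sF)=\deg_Z\sF/\operatorname{rk}\sF$. We say that $\sF$ is \emph{$Z$-stable} if every nonzero invariant subsheaf of smaller rank has smaller slope. We say that it is \emph{$Z$-polystable} if it is a direct sum of invariant $Z$-stable subsheaves with the same slope.
\end{dfn}

Tensor sheaves and their invariant subsheaves always carry their natural linearization.

\begin{lem}\label{compute}
Set $\kappa(h):=\tr_\om\eta+m$. Then $\kappa(h)\in L^1(d\nu)$, and
\[
\int_{X^\circ}d\nu=V,\qquad \int_{X^\circ}\kappa(h)\,d\nu=V\deg_Z\sL .
\]
\end{lem}

\begin{proof}
Integrability follows from $\pm\eta\le C\oh$ and $\int\oh\wedge\om^{n-1}<\infty$. For $\tau\in[0,1]$, set
\[
\alpha_\tau=\om_0+\tau\ddb\vp,\qquad \vartheta_\tau=\theta_0+\tau Z\vp,
\]
and let $\Phi_\tau=(n\,\eta\wedge\alpha_\tau^{n-1}+m\,\alpha_\tau^n)e^{\vartheta_\tau}$. By \eqref{exact}, we have $\frac{d}{d\tau}\Phi_\tau=-\bar\partial(i\partial\vp\wedge\Psi_\tau)$ on $X^\circ$, where
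\[
\Psi_\tau=\big(n(n-1)\,\eta\wedge\alpha_\tau^{n-2}+nm\,\alpha_\tau^{n-1}\big)e^{\vartheta_\tau}.
\]
Set $\Gamma=(\oh+\om)^{n-1}$, so that $\pm\Psi_\tau\le C\Gamma$. By Stokes' theorem and the Cauchy-Schwarz inequality,
\[
\Big|\int\chi_j(\Phi_1-\Phi_0)\Big|^2\le C\int i\partial\chi_j\wedge\bar\partial\chi_j\wedge\Gamma\cdot\int_{X^\circ}i\partial\vp\wedge\bar\partial\vp\wedge\Gamma .
\]
The last factor is finite because $\vp$ is bounded and quasi-psh. The previous one tends to zero by Lemma~\ref{cutoff}. This proves the second formula. The same argument with $(\eta,m)=(0,1)$ proves the first.
\end{proof}

\section{Polystability of the tensor sheaves}

We keep the notation of \S~\ref{setup}. The metric $\om$ is as in Setup~\ref{two}.

\subsection{Growth of the metric}

The estimate below combines the Laplacian estimate of Tian and Zhu \cite{TZ} with the devices of Tsuji and of P\u aun \cite{Pau}, as in \cite[Appendix~B]{BBEGZ} and \cite{BWN}. We give the proof because we need the polynomial form of the bound.

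\begin{prp}\label{growth}
There are $C,N>0$ such that $C^{-1}e^{N\rho}\,\oh\le\om\le Ce^{-N\rho}\,\oh$ on $X^\circ$.
\end{prp}

\begin{proof}
By \eqref{MA}, the lower bound follows from the upper bound.

\medskip
\textbf{Step 1. Regularization.}
Write \eqref{MA} as $e^\theta\om^n=e^{\psi^+-\psi^-}\oh^n$, where
\[
\psi^+=g+\sum_{a_k>0}a_k\log|s_k|^2,\qquad\psi^-=\lambda\vp-\sum_{a_k<0}a_k\log|s_k|^2 .
\]
Both functions are quasi-psh, and $e^{-\psi^-}\in L^p$ for some $p>1$. Choose smooth invariant functions $\psi^\pm_t$ that decrease to $\psi^\pm$ as $t\to0$ and satisfy $\ddb\psi_t^\pm\ge-C\oh$.

We use the weighted Calabi-Yau theorem \cite{Zhu,BWN}. It says that on a polarized manifold with a torus action, any smooth invariant positive volume form is a constant multiple of $e^{m}\eta^n$, for some smooth invariant metric with curvature $\eta>0$ and Hamiltonian $m$. For rational $t\in(0,1]$, we thus obtain
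\[
\om_t=\om_0+t\oh+\ddb\vp_t>0,\qquad\theta_t=\theta_0+t\widehat\theta+Z\vp_t,
\]
with $\sup\vp_t=0$ and
\[
e^{\theta_t}\om_t^n=e^{c_t+\psi_t^+-\psi_t^-}\oh^n .
\]
Integrating and using Lemma~\ref{compute}, we see that $c_t\to0$. By \eqref{moment}, the functions $\theta_t$, $Z\vp_t$ and $Z\psi_t^-$ are uniformly bounded. Hence $\om_t^n\le Ce^{-\psi^-}\oh^n$, and $\vp_t$ is uniformly bounded by \cite{EGZ,DP}.

\medskip
\textbf{Step 2. The Laplacian estimate.}
Set $P=\tr_{\oh}\om_t$ and $Q=\tr_{\om_t}\oh$. Let $\widehat\Delta=\tr_{\oh}\ddb$ and $L_t=\tr_{\om_t}\ddb+Z$. The Aubin-Yau inequality reads
\[
\tr_{\om_t}\ddb\log P\ge P^{-1}\widehat\Delta(\psi_t^+-\psi_t^--\theta_t)-CQ .
\]
We bound the three terms in turn. First, $P^{-1}\widehat\Delta\psi_t^+\ge-C/P\ge-CQ$. Next, the form $C\oh+\ddb\psi_t^-$ is semipositive, so
\[
P^{-1}\widehat\Delta\psi_t^-\le CQ+\tr_{\om_t}\ddb\psi_t^- .
\]
Finally, $\widehat\Delta\theta_t=\tr_{\oh}\Lie_Z\om_t\le ZP+CP$. Altogether,
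\[
L_t(\log P+\psi_t^-)\ge-C_1Q-C_1 .
\]
On $X^\circ$ we also have $L_t(\vp_t-\rho)\le C-Q$.

The function $H=\log P+\psi_t^--(C_1+1)(\vp_t-\rho)$ attains its maximum on $X^\circ$, and $Q\le C$ at that point. At the same point,
\[
P\le CQ^{n-1}\om_t^n/\oh^n\le Ce^{-\psi_t^-}.
\]
Thus $H\le C$ everywhere. Since $\psi_t^-\ge\psi^-\ge C\rho-C$, we obtain $\om_t\le Ce^{-N\rho}\oh$, with $C$ and $N$ independent of $t$.

\medskip
\textbf{Step 3. The limit.}
Along a subsequence, $\vp_t$ converges on $X^\circ$ to a bounded invariant function $\vp'$, in $C^1_{\rm loc}$ and weakly in every $W^{2,p}_{\rm loc}$. The current $\om'=\om_0+\ddb\vp'$ satisfies the bound of Step 2, and
\[
e^{\theta_0+Z\vp'}(\om')^n=e^\theta\om^n
\]
almost everywhere. Set $u=\vp'-\vp$. Then
\[
0=\log\frac{(\om')^n}{\om^n}+Zu\le\Delta_Zu .
\]
By Lemma~\ref{liouville}, $u$ is constant. Hence $\om=\om'$.
\end{proof}

\subsection{The slope inequality}

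Over $X^\circ$, the metric $\om$ induces a hermitian metric on $\sT^{p,q}$. We denote its Chern connection by $\nabla$ and its curvature by $\Theta$. Its \emph{weighted mean curvature} is the endomorphism
\[
K:=\Lambda_\om\, i\Theta+\Lie_Z-\nabla_Z .
\]
For a vector field $v$, we have $\Lie_Zv-\nabla_Zv=-\nabla_vZ$. On $T_X$, the endomorphism $K$ therefore corresponds to the form $\Ric\om-\ddb\theta$. Moreover, $K$ acts as a derivation on tensors. It follows that
\begin{equation}\label{HE}
K=(p-q)\operatorname{Id}\qquad\text{in case (S).}
\end{equation}
In case (Y), $K$ corresponds on $T_X$ to the form $\om_X$. In both cases, $|K|\in L^1(d\nu)$.

\begin{prp}\label{CW}
Let $\sF\subset\sT^{p,q}$ be an invariant saturated subsheaf of rank $r>0$. Let $U\subset X^\circ$ be the open set on which it is a subbundle. Denote by $\mathrm{pr}$ the orthogonal projection onto $\sF|_U$, and by $\beta$ the second fundamental form. Then
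\[
V\deg_Z\sF+\int_U|\beta|^2\,d\nu\le\int_U\tr(\mathrm{pr}\circ K)\,d\nu .
\]
\end{prp}

\begin{proof}
Let $\sL$ be a linearized extension of $\det\sF|_{X^\circ}$ to $\X$, with a smooth invariant metric $h$. The inclusion of $\sF$ defines an invariant rational section $s$ of
\[
\sL^{-1}\otimes\textstyle\bigwedge^r\big(T_{\X}^{\otimes p}\otimes(\Omega^1_{\X})^{\otimes q}\big),
\]
which is regular on $X^\circ$ and has no zero on $U$. By \eqref{exc}, we may replace $\sL$ by $\sL(-jE)$ without changing its degree. We can therefore assume that $s$ vanishes along $E$ to any prescribed order. By Proposition~\ref{growth}, we can thus arrange that
\[
u:=\log|s|^2_{h,\om}
\]
is bounded above.

The metric induced by $\om$ on $\det\sF|_U$ is $he^u$. The trace of its curvature plus its Hamiltonian is $\kappa(h)-\Delta_Zu$. We now compute this quantity in a second way.

Griffiths' formula for the curvature of a subbundle shows that the trace of the curvature is $\tr(\mathrm{pr}\circ\Lambda_\om i\Theta)-|\beta|^2$. The operator $\Lie_Z$ preserves $\sF$, and the Chern connection of $\sF|_U$ is $\mathrm{pr}\circ\nabla$. So the Hamiltonian is $\tr(\mathrm{pr}\circ(\Lie_Z-\nabla_Z))$. Comparing the two computations, we get
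\[
\Delta_Zu=\kappa(h)-\tr(\mathrm{pr}\circ K)+|\beta|^2 .
\]
The proposition follows from Lemmas~\ref{liouville} and \ref{compute}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
We are in case (S). The metric induced by $\om$ on $-K_{X_\reg}$ is a constant multiple of $h_0e^{-\vp-\theta}$. Taking the trace of \eqref{HE} on $T_X$, we get
\[
n=\kappa(\pi^*h_0)+\Delta_Z(\vp+\theta).
\]
The function $\vp+\theta$ is bounded. Applying Lemma~\ref{liouville} to it and to its opposite, and then Lemma~\ref{compute}, we find $\deg_ZT_X=n$. Hence $\mu_Z(\sT^{p,q})=p-q$.

Saturating an invariant subsheaf changes its determinant by an effective invariant divisor. Such a divisor has nonnegative degree, by the formula used in \eqref{exc}. It is therefore enough to consider saturated invariant subsheaves $\sF$. For these, Proposition~\ref{CW} and \eqref{HE} give $\mu_Z(\sF)\le p-q$, and equality forces $\beta=0$.

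Suppose that $\beta=0$. Then $\mathrm{pr}$ is parallel, and in particular holomorphic, on $U$. The complement of $U$ in $X$ has codimension at least two, and $\sT^{p,q}$ is reflexive. So $\mathrm{pr}$ extends to an idempotent endomorphism of $\sT^{p,q}$, which is parallel on $X_\reg$. It commutes with $S$, hence with $\mathbb T$. We obtain an invariant decomposition
\[
\sT^{p,q}=\sF\oplus\sF^\perp
\]
into parallel summands. Each nonzero summand has slope at most $p-q$, so each has slope exactly $p-q$. This proves both directions of the last assertion. Polystability follows by repeatedly splitting off an invariant parallel subsheaf of minimal rank.
\end{proof}

\section{Splitting the variety}

\subsection{Algebraicity of the leaves}

The next statement is a known form of generic ampleness; see \cite{Ou,Hor} for algebraic results of this kind. Here it follows at once from case (Y).

\begin{prp}\label{ample}
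Let $X$ be a $\mathbb Q$-Fano variety. Every nonzero torsion-free quotient of $T_X$ has positive degree with respect to $c_1(X)$. Every involutive direct summand of $T_X$ has algebraic leaves.
\end{prp}

\begin{proof}
In case (Y), we have $\deg_0\sF=n\,c_1(\sF)\cdot c_1(X)^{n-1}/c_1(X)^n$, and $K$ is positive definite on $T_{X_\reg}$. If $0\ne\sF\subsetneq T_X$ is saturated, Proposition~\ref{CW} and Lemma~\ref{compute} give
\[
V\deg_0\sF<\int\tr_\om\om_X\,d\nu=V\deg_0T_X .
\]
This is the first assertion.

Let $\sF$ be a nonzero involutive direct summand. Its torsion-free quotients are quotients of $T_X$, so all its Harder-Narasimhan slopes are positive. By Flenner's theorem \cite{Fle}, $\sF$ is ample on a general complete intersection curve of large degree, which lies in $X_\reg$. A foliation that is regular and ample along a complete curve has algebraic leaves through that curve \cite{BM}. Since these curves cover a dense subset of $X$, the result follows.
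\end{proof}

\subsection{The splitting theorem}

We will use the following result.

\begin{thm}[{\cite[\S~4.3]{DGP}}]\label{split}
Let $Y$ be a projective klt variety, and let $T_Y=\bigoplus\sF_i$ be a decomposition into foliations with algebraic leaves. Then some finite quasi-\'etale cover of $Y$ is a product of normal projective varieties, in such a way that the $\sF_i$ pull back to the tangent sheaves of the factors.
\end{thm}

\section{Proof of Theorem~\ref{A}}

The group $\pi_1(X_\reg)$ is finite by \cite{Bra}. Let $f\colon Y\to X$ be the quasi-\'etale cover defined by the universal cover of $X_\reg$. Then $Y$ is a $\mathbb Q$-Fano variety and $Y_\reg$ is simply connected. By Remark~\ref{cover}, the soliton pulls back to a soliton on $Y$. We keep the notation $\om$, $Z$, $\mathbb T$, $S$ for the lifted objects.

The holonomy group of $(Y_\reg,\om)$ is connected. Decompose its representation into a trivial part and nontrivial irreducible summands. The corresponding orthogonal projections are parallel, hence holomorphic, and they extend to endomorphisms of $T_Y$. A nonzero trivial part would give a direct summand $\sO_Y$ of $T_Y$, which Proposition~\ref{ample} forbids. We obtain
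\[
T_Y=\bigoplus_{i\in I}\sF_i ,
\]
where the $\sF_i$ are parallel, pairwise orthogonal, and irreducible under the holonomy.

By the local form of de Rham's theorem \cite[Chapter~10]{Bes}, the holonomy group is a product of groups that each act on one summand. The summands are therefore pairwise non-isomorphic representations, and the decomposition is unique. Since $S$ is a connected group of holomorphic isometries, it preserves each $\sF_i$. So does $\mathbb T$.

Parallel subbundles are involutive, and their leaves are algebraic by Proposition~\ref{ample}. The variety $Y$ has no nontrivial quasi-\'etale cover, so Theorem~\ref{split} gives
\[
Y\simeq\prod_{i\in I}Y_i,\qquad \sF_i=\mathrm{pr}_i^*T_{Y_i}.
\]
Each $Y_i$ is a $\mathbb Q$-Fano variety with simply connected regular locus. The torus $\mathbb T$ acts factor by factor, and we write $Z=\sum Z_i$ accordingly.

\begin{claim}
We have $\om=\sum\mathrm{pr}_i^*\om_i$, where $(\om_i,Z_i)$ is a K\"ahler-Ricci soliton on $Y_i$. The sheaf $T_{Y_i}$ is $Z_i$-stable.
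\end{claim}

\begin{proof}
The $\sF_i$ are parallel and orthogonal, so $\om$ is a product metric on $Y_\reg=\prod(Y_i)_\reg$. Equation \eqref{soliton} then splits into the soliton equations of the factors. The metric $\om_i$ is the restriction of $\om$ to a slice $Y_i\times\{y\}$, where $y$ is a smooth point of the product of the other factors. Since $-K_Y$ restricts to $-K_{Y_i}$, the current $\om_i$ lies in $2\pi c_1(Y_i)$ and has bounded potential. Thus it is a soliton. Its holonomy is irreducible, so $T_{Y_i}$ is $Z_i$-stable by Theorem~\ref{B}.
\end{proof}

\begin{claim}
Set $n_i=\dim Y_i$. Either $\om_i$ has holonomy $\mathrm U(n_i)$, or $Z_i=0$ and $\om_i$ is locally symmetric.
\end{claim}

\begin{proof}
Suppose that $\om_i$ is not locally symmetric. By Berger's classification \cite[Chapter~10]{Bes}, its holonomy is $\mathrm U(n_i)$, $\mathrm{SU}(n_i)$ or $\mathrm{Sp}(n_i/2)$. In the last two cases, $K_{Y_i}$ would be trivialized by a parallel form. This is impossible on a Fano variety.

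Suppose now that $\om_i$ is locally symmetric. Being irreducible, it is Einstein. Taking the trace of \eqref{soliton}, we see that its bounded Hamiltonian $\theta_i$ has constant Laplacian. So one of the functions $\pm\theta_i$ is subharmonic. The proof of Lemma~\ref{liouville} applies without change to the unweighted Laplacian and the measure $\om_i^{n_i}$. Hence $\theta_i$ is constant, and $Z_i=0$.
\end{proof}

The two claims complete the proof of Theorem~\ref{A}. \qed

\end{document}
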